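\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\T}{\top}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\acov}{acov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pa}{Pa}
\let\hat\widehat

\title{A Short Proof that Recursive Least Squares\\ Is Efficient for Total Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear structural equation model with independent errors, a total effect that is identified from a maximally oriented partially directed acyclic graph (MPDAG) can often be estimated in many ways. Guo and Perkovi\'c showed that one of them, $\G$-regression, has the smallest asymptotic covariance among all consistent estimators that are differentiable functions of the sample covariance, whether or not the errors are Gaussian. We give a short, self-contained proof. A single moment identity shows that $\G$-regression is asymptotically uncorrelated with its difference from any competitor, so no asymptotic covariance has to be evaluated. The graphical facts required are derived from the first two of Meek's rules.
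\end{abstract}

\noindent\textbf{Keywords:} structural equation model, total effect, asymptotic efficiency, orthogonality, partially directed acyclic graph

\section{Introduction}

In a linear structural equation model (SEM) on a directed acyclic graph (DAG), the variables satisfy
\[
X_j=\sum_{i:\,i\to j}\gamma_{ij}X_i+\epsilon_j ,
\]
and under causal sufficiency the errors $\epsilon_j$ are independent. Data and background knowledge typically leave some edges of the DAG unoriented, and what is known is then recorded in an MPDAG $\G$ \citep{meek1995}. For every total effect identified from $\G$, under point or joint intervention, \citet{guo2022} proposed a least squares estimator called $\G$-regression. Their main theorem says that no consistent, differentiable function of the sample covariance has a smaller asymptotic covariance.

Their proof computes an efficiency bound and then checks that it is attained. To do so, it embeds $\G$ in a saturated MPDAG and reparameterizes all covariance matrices by the regressions of that graph. It then derives the joint limit laws of two families of regression coefficients, and minimizes a quadratic form using a theorem on Schur complements of Kronecker products.

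We replace these steps with two observations.
\begin{description}
\item[Linearization.] To first order, $\G$-regression is a linear combination of sample averages of the products $X_p\epsilon_b$, where $p\to b$ is an edge.
\item[Orthogonality.] For such an edge, the covariance of $XX^\T$ with $X_p\epsilon_b$ is a multiple of $\partial\Sigma/\partial\gamma_{pb}$, where $\Sigma=\E XX^\T$.
\end{description}
The difference of two consistent estimators, as a function of $\Sigma$, stays at zero when $\gamma_{pb}$ varies. Its linearization is therefore uncorrelated with every $X_p\epsilon_b$, and hence with that of $\G$-regression. The theorem follows by adding covariances.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} fixes the setting. Sections~\ref{sec:block} and~\ref{sec:ls} identify the effect and linearize the estimator. Section~\ref{sec:eff} proves the theorem. Appendix~\ref{apx:graph} proves two graphical lemmas, and Appendix~\ref{apx:moments} is a supplement on heavy-tailed errors. The only outside results used to prove the theorem are the law of large numbers, the central limit theorem and the delta method.

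\section{Related work}\label{sec:related}

The estimator and the theorem are due to \citet{guo2022}, and we know of no other proof in the literature. So are the restrictive property in Lemma~\ref{lem:spread} and Propositions~\ref{prop:block} and~\ref{prop:id}, all of which we prove here. They obtain Proposition~\ref{prop:id} from the nonparametric identification formula of \citet{perkovic2020}. We obtain it directly from Lemma~\ref{lem:leave}, which takes the place of Lemma~D.1 of that paper. The competitors covered by the theorem include optimal covariate adjustment \citep{henckel2022} and the joint-IDA estimators \citep{nandy2017}. For a known DAG with Gaussian errors, \citet{gajewski2026} recently compared the graph-constrained covariance estimator with the unconstrained one.

The principle behind our proof is classical: an estimator is optimal when it is uncorrelated with every estimator of zero \citep{lehmann1950,rao1973}. Its asymptotic form is familiar from \citet{hausman1978}. It is also known that normal-theory conclusions in covariance structure analysis often survive when the errors are independent but not Gaussian \citep{anderson1988,browne1988}. Closest to our subject, \citet{satorra1994} studied when minimum-distance estimators weighted by second moments alone remain optimal. Lemma~\ref{lem:score} is an elementary instance of this robustness. Our contribution is the short route from these ideas to the full theorem.

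\section{Linear SEMs, MPDAGs and identification}\label{sec:prelim}

\subsection{Linear SEMs and total effects}

Let $\DD$ be a DAG on a finite set $V$. The random vector $X=X_V$ satisfies
\begin{equation}\label{eq:sem}
X=\Gamma^\T X+\epsilon,\qquad \gamma_{ij}=0\ \text{ unless } i\to j \text{ is in }\DD .
\end{equation}
The coefficients on the edges are arbitrary reals. The errors are independent, with mean zero and variances $\omega_i\in(0,\infty)$. Thus $X=L\epsilon$ with $L=(I-\Gamma)^{-\T}$, and $L_{ij}=0$ unless $j$ is an ancestor of $i$ in $\DD$. (Each vertex counts as its own ancestor.) We write $\Sigma=\E XX^\T$, and $\hat\Sigma=n^{-1}\sum_{i=1}^nX^{(i)}X^{(i)\T}$ for the sample covariance of $n$ iid copies of $X$.

Fix treatments $A\subset V$ and an outcome $Y\in V\setminus A$. The intervention $\mathrm{do}(X_A=x_A)$ replaces the equations of the vertices in $A$ by $X_A=x_A$ and keeps all the others. The \emph{total effect} $\tau_{AY}\in\mathbb{R}^{|A|}$ is the gradient of $x_A\mapsto\E[X_Y\mid\mathrm{do}(X_A=x_A)]$.

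\subsection{Causal graphs}

An MPDAG $\G$ has directed and undirected edges, at most one per pair of vertices. It has no directed cycle and is closed under the orientation rules of \citet{meek1995}. We assume that $\DD$ belongs to the class $[\G]$ of DAGs represented by $\G$. In particular, $\DD$ has the same adjacencies as $\G$ and contains every directed edge of $\G$. From Meek's rules we need only that, in $\G$,
\begin{equation}\label{eq:R}\tag{R}
x\to u-w\quad\Longrightarrow\quad x\to w\ \text{ or }\ x-w .
\end{equation}
Indeed, rule R1 would orient $u-w$ if $x$ and $w$ were not adjacent, and rule R2 would orient it if $w\to x$.

A path $\langle v_1,\dots,v_k\rangle$ in $\G$ is \emph{possibly causal} if $\G$ has no edge $v_r\to v_l$ with $l<r$. Since $\DD$ is acyclic, every directed path of $\DD$ is possibly causal in $\G$. A path from $A$ is \emph{proper} if it has no vertex in $A$ after the first. We assume throughout the identification criterion of \citet{perkovic2020}:
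\begin{equation}\label{eq:ID}\tag{ID}
\text{every proper possibly causal path from $A$ to $Y$ in $\G$ begins with a directed edge.}
\end{equation}

\subsection{Buckets}

The \emph{buckets} of $\G$ are the connected components of its undirected part. Let $d(x,y)$ be the length of a shortest undirected path from $x$ to $y$, so that $d(x,y)=\infty$ when they lie in different buckets. For a bucket $B$, let $\Pa(B)$ be the set of vertices outside $B$ with a directed edge into $B$ in $\G$.

\begin{lemma}\label{lem:spread}
If $x\to w$ is in $\G$ and $d(w,a)<d(x,a)$, then $x\to a$ is in $\G$. In particular (restrictive property), $p\to b$ is in $\G$ for every bucket $B$, every $p\in\Pa(B)$ and every $b\in B$.
\end{lemma}

\begin{lemma}\label{lem:leave}
Under \eqref{eq:ID}, a proper possibly causal path from $a\in A$ to $Y$ contains no vertex of the bucket of $a$ other than $a$.
\end{lemma}

Both lemmas follow from \eqref{eq:R}; see Appendix~\ref{apx:graph}.

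\section{Block-recursive representation}\label{sec:block}

Define $\Lambda\in\mathbb{R}^{|V|\times|V|}$ by $\Lambda_{P,B}=\Gamma_{P,B}(I-\Gamma_{B,B})^{-1}$ for each bucket $B$ with $P=\Pa(B)$, and by zeros elsewhere.

\begin{proposition}\label{prop:block}
For each bucket $B$ with $P=\Pa(B)$, the vectors $X_P$ and $\epsilon_B$ are independent, and
\begin{equation}\label{eq:block}
X_B=\Lambda_{P,B}^\T X_P+(I-\Gamma_{B,B})^{-\T}\epsilon_B .
\end{equation}
\end{proposition}

\begin{proof}
Edges between buckets are directed in $\G$, so the structural equations of $B$ read $(I-\Gamma_{B,B})^\T X_B=\Gamma_{P,B}^\T X_P+\epsilon_B$. Multiplying by $(I-\Gamma_{B,B})^{-\T}$ gives \eqref{eq:block}. By Lemma~\ref{lem:spread} and acyclicity, no vertex of $B$ is an ancestor in $\DD$ of a vertex of $P$. Hence $X_P$ is a function of the errors outside $B$.
\end{proof}

Let $D$ consist of $Y$ and the vertices with a directed path to $Y$ in $\G$ that avoids $A$. For a matrix $M$ supported on the directed edges of $\G$, put
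\[
T(M)=M_{A,D}\left[(I-M_{D,D})^{-1}\right]_{D,Y}.
\]
Such a matrix is nilpotent, so $T$ is a polynomial map. By Lemma~\ref{lem:spread}, $\Lambda$ is such a matrix.

\begin{proposition}\label{prop:id}
Under \eqref{eq:ID}, $\tau_{AY}=T(\Lambda)$.
\end{proposition}

\begin{proof}
Let $j\in D$ lie in bucket $B$. Row $j$ of \eqref{eq:block} is a linear combination of the structural equations of those vertices that reach $j$ by a directed path of $\DD$ inside $B$. None of these vertices is in $A$. Otherwise, follow such a path from its last vertex $a\in A$ to $j$, and continue along a directed path of $\G$ from $j$ to $Y$ that avoids $A$. The result is a proper directed path of $\DD$ from $a\in B$ through $j\in B$, contrary to Lemma~\ref{lem:leave}.

Row $j$ of \eqref{eq:block} therefore remains true under the intervention. Moreover, $\Pa(B)\subseteq A\cup D$ by Lemma~\ref{lem:spread}. So $m=\E[X_D\mid\mathrm{do}(X_A=x_A)]$ satisfies $m=\Lambda_{A,D}^\T x_A+\Lambda_{D,D}^\T m$, whence $m_Y=x_A^\T T(\Lambda)$.
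\end{proof}

\section{Recursive least squares}\label{sec:ls}

\begin{definition}[$\G$-regression, \citealp{guo2022}]
For a positive definite matrix $S$, let $\Lambda(S)$ have the block $S_{P,P}^{-1}S_{P,B}$ for each bucket $B$ with $P=\Pa(B)$, and zeros elsewhere. Put $h(S)=T(\Lambda(S))$. The \emph{$\G$-regression estimator} is $\hat\tau_{AY}^{\G}=h(\hat\Sigma)$.
\end{definition}

The map $h$ is smooth. Estimators may be defined arbitrarily when $\hat\Sigma$ is singular, an event whose probability tends to zero. For a differentiable function $f$ on the positive definite matrices, $\dot f$ denotes its derivative at the true $\Sigma$. This is a nonrandom linear map on symmetric matrices.

\begin{lemma}\label{lem:lin}
We have $h(\Sigma)=\tau_{AY}$. Each coordinate of $\dot h(XX^\T)$ is a linear combination, with nonrandom coefficients, of the products $X_p\epsilon_b$ over edges $p\to b$ of $\DD$.
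\end{lemma}

\begin{proof}
Proposition~\ref{prop:block} gives $\Sigma_{P,B}=\Sigma_{P,P}\Lambda_{P,B}$. Thus $\Lambda(\Sigma)=\Lambda$, and $h(\Sigma)=\tau_{AY}$ by Proposition~\ref{prop:id}. The derivative of $S\mapsto S_{P,P}^{-1}S_{P,B}$ at $\Sigma$ is $H\mapsto\Sigma_{P,P}^{-1}(H_{P,B}-H_{P,P}\Lambda_{P,B})$. By \eqref{eq:block}, its value at $H=XX^\T$ is
\[
\Sigma_{P,P}^{-1}\,X_P\,\epsilon_B^\T\,(I-\Gamma_{B,B})^{-1}.
\]
Every pair in $P\times B$ is an edge of $\DD$ by Lemma~\ref{lem:spread}, and the chain rule finishes the proof.
\end{proof}

\section{Efficiency theory}\label{sec:eff}

We write $\acov\hat\theta=C$ when $\hat\theta$ estimates $\theta$ and $\sqrt n(\hat\theta-\theta)\to_d\mathcal N(0,C)$. We write $C\succeq C'$ when $C-C'$ is positive semidefinite.

\begin{theorem}[Efficiency of $\G$-regression]\label{thm:main}
Let the data be iid from \eqref{eq:sem}, where $\DD\in[\G]$ for an MPDAG $\G$ satisfying \eqref{eq:ID}. Let $\hat\tau_{AY}=f(\hat\Sigma)$, with $f$ differentiable, be consistent for the total effect under every SEM \eqref{eq:sem} whose DAG is in $[\G]$. If the errors have finite fourth moments, then
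\begin{equation}\label{eq:main}
\acov\hat\tau_{AY}=\acov\hat\tau_{AY}^{\G}+\acov\bigl(\hat\tau_{AY}-\hat\tau_{AY}^{\G}\bigr)\ \succeq\ \acov\hat\tau_{AY}^{\G}.
\end{equation}
\end{theorem}

The inequality is the main theorem of \citet[\S6]{guo2022}. Fourth moments are implicit there, since their proof applies the central limit theorem to $\hat\Sigma$. Appendix~\ref{apx:moments} shows that the condition can be dropped when $f$ is continuously differentiable, and that otherwise the inequality can fail without it.

\subsection{A moment identity}

\begin{lemma}\label{lem:score}
Suppose the errors have finite fourth moments. For every edge $p\to b$ of $\DD$, we have $\E[X_p\epsilon_b]=0$ and
\[
\E\left[XX^\T X_p\epsilon_b\right]=\omega_b\,\frac{\partial\Sigma}{\partial\gamma_{pb}},
\]
where the other coefficients and the law of $\epsilon$ are held fixed.
\end{lemma}

\begin{proof}
Write $X=U+c\,\epsilon_b$, where $c$ is column $b$ of $L$. Then $U$ is centered and independent of $\epsilon_b$. As $b$ is not an ancestor of $p$, we have $c_p=0$ and $X_p=U_p$. Hence $\E[X_p\epsilon_b]=0$, and $s:=\E[XX_p]=\E[UU_p]$. Expanding in powers of $\epsilon_b$,
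\[
\E\left[XX^\T X_p\epsilon_b\right]
=\E[UU^\T U_p]\,\E\epsilon_b+(cs^\T+sc^\T)\,\E\epsilon_b^2+cc^\T\,\E U_p\,\E\epsilon_b^3
=\omega_b\,(cs^\T+sc^\T).
\]
Now increase $\gamma_{pb}$ by $t$. This leaves $X_p$ unchanged and adds $tX_p$ to equation $b$, so it turns $X$ into $X+t\,cX_p$. The covariance becomes $\Sigma+t(cs^\T+sc^\T)+t^2\Sigma_{pp}\,cc^\T$, whose derivative at $t=0$ is $cs^\T+sc^\T$.
\end{proof}

\subsection{Efficiency of $\G$-regression}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=f-h$, and consider any SEM on $\DD$. By consistency, the law of large numbers and continuity, $f$ maps the covariance of that SEM to its total effect. So does $h$, by Lemma~\ref{lem:lin}. Hence $g(\Sigma)$ remains zero as any edge coefficient $\gamma_{pb}$ varies. By Lemma~\ref{lem:score}, the linearity of $\dot g$ and the chain rule,
\[
\cov\bigl(\dot g(XX^\T),\,X_p\epsilon_b\bigr)
=\dot g\bigl(\E[XX^\T X_p\epsilon_b]\bigr)
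=\omega_b\,\frac{\partial\, g(\Sigma)}{\partial\gamma_{pb}}=0 .
\]
Lemma~\ref{lem:lin} now shows that $\dot g(XX^\T)$ and $\dot h(XX^\T)$ are uncorrelated. Since $\dot f=\dot h+\dot g$,
\[
\cov\dot f(XX^\T)=\cov\dot h(XX^\T)+\cov\dot g(XX^\T).
\]
By the central limit theorem for $\hat\Sigma$ and the delta method, these three matrices are the asymptotic covariances of $f(\hat\Sigma)$, $h(\hat\Sigma)$ and $g(\hat\Sigma)$. This is \eqref{eq:main}.
\end{proof}

\begin{remark}
\citet[\S6.2]{guo2022} infer from consistency that a competitor has zero derivative in the residual covariance matrix of each bucket. That step treats these matrices as unconstrained, whereas the model constrains them when a bucket has nonadjacent vertices. For example, let $\G$ consist of $1\to2$ and $3-4-5$. Then $f(S)=S_{12}/S_{11}+S_{35}-S_{34}S_{45}/S_{44}$ is consistent for $\tau_{12}$, yet its derivative in the covariance of the bucket $\{3,4,5\}$ is not zero. The proof above varies only the edge coefficients of $\DD$, so it covers such estimators too.
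\end{remark}

\section{Discussion}

With Gaussian errors, $X_p\epsilon_b/\omega_b$ is the score for $\gamma_{pb}$, and Lemma~\ref{lem:score} is the usual identity between a covariance with the score and the derivative of a mean. The lemma says that, for quadratic statistics, this identity holds for non-Gaussian errors as well. Estimators based on $\hat\Sigma$ are quadratic statistics to first order, which explains why the theorem holds for this class.

The decomposition \eqref{eq:main} also settles the case of equality. A competitor has the same asymptotic covariance as $\G$-regression if and only if the two estimators differ by $o_p(n^{-1/2})$.

\appendix

\section{Proofs for graphical results}\label{apx:graph}

All edges and paths in this appendix are in $\G$.

\subsection{Proof of Lemma~\ref{lem:spread}}

Use induction on $d(w,a)$, the case $w=a$ being trivial. If $w\ne a$, choose an edge $w-w'$ with $d(w',a)=d(w,a)-1$. An edge $x-w'$ would give $d(x,a)\le d(w,a)$. So $x\to w'$ by \eqref{eq:R}, and the induction hypothesis gives $x\to a$. The restrictive property is the case $d(x,a)=\infty$. \qed

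\subsection{Proof of Lemma~\ref{lem:leave}}

Write $d(x)=d(x,a)$. Consider the pairs $(\pi,v)$ in which $\pi$ is a proper possibly causal path from $a$ to $Y$, and $v\neq a$ is a vertex of $\pi$ with $d(v)<\infty$. Suppose such a pair exists. Choose one that minimizes $d(v)$ and, subject to this, the number of vertices before $v$ on $\pi$. Choose an edge $v-w$ with $d(w)=d(v)-1$.

Every vertex $x\ne a$ of $\pi$ has $d(x)\ge d(v)>d(w)$, and there is no edge $x\to a$. By Lemma~\ref{lem:spread},
\begin{equation}\label{eq:star}
\text{no vertex $x\neq a$ of $\pi$ equals $w$ or has an edge $x\to w$.}
\end{equation}
So $w$, followed by the part of $\pi$ from $v$ to $Y$, is a possibly causal path $\langle w,v,\dots,Y\rangle$. It begins with an undirected edge, so $w\notin A$ by \eqref{eq:ID}.

Let $u$ be the predecessor of $v$ on $\pi$. We claim that $u\to v$. The first edge of $\pi$ is directed by \eqref{eq:ID}. If we had $u-v$, the part of $\pi$ from $a$ to $v$ would therefore contain a segment $x\to y-z$. By \eqref{eq:R} we could delete $y$ from $\pi$, contrary to our choice.

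Applying \eqref{eq:R} to $u\to v-w$ gives $u\to w$ or $u-w$. If $u\ne a$, the first is excluded by \eqref{eq:star}, and the second gives $d(u)\le d(v)$, so that $(\pi,u)$ is a better pair. Hence $u=a$. But then $\langle a,w,v,\dots,Y\rangle$ is a proper possibly causal path with $d(w)<d(v)$, again contrary to our choice. \qed

\section{Errors without fourth moments}\label{apx:moments}

The proof of Theorem~\ref{thm:main} does not depend on this appendix.

\subsection{Continuously differentiable estimators}

\begin{proposition}
If $f$ is continuously differentiable, then Theorem~\ref{thm:main} holds without the assumption on fourth moments.
\end{proposition}

\begin{proof}
Let $\Delta=\diag(\epsilon_i^2:i\in V)$ and $W=L(\epsilon\epsilon^\T-\Delta)L^\T$, and let bars denote sample averages. Then $\hat\Sigma=\widetilde\Sigma+\overline W$, where $\widetilde\Sigma=L\overline\Delta L^\T$. The entries of $W$ are linear combinations of the products $\epsilon_i\epsilon_j$, $i<j$, which are centered and uncorrelated with variances $\omega_i\omega_j$. Hence $\sqrt n\,\overline W$ has a Gaussian limit that depends on the error law only through $\omega$.

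With probability tending to one, $\overline\Delta$ has a positive diagonal. Then $\widetilde\Sigma$ is the covariance of an SEM with the same $\Gamma$ and rescaled errors, so $f(\widetilde\Sigma)=\tau_{AY}$. Both $\widetilde\Sigma$ and $\hat\Sigma$ converge to $\Sigma$, so the mean value theorem and continuity of the derivative give
\[
f(\hat\Sigma)-\tau_{AY}=\dot f(\overline W)+o_p(n^{-1/2}).
\]
The same holds for $h$. The three asymptotic covariances in \eqref{eq:main} therefore exist, and they are unchanged if the errors are replaced by Gaussian ones with the same variances. For those, Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Differentiability alone is not enough}

Let $\G=\DD$ consist of the edge $1\to2$ and an isolated vertex $3$, with $A=\{1\}$ and $Y=2$. Then $h(S)=\beta:=S_{12}/S_{11}$. Put $\delta=S_{33}-1$, and let $\varphi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define
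\[
f(S)=\beta-\frac{\beta}{2}\,\varphi\!\left(\frac{\beta}{|\delta|^{5/4}}\right)\left\{1-\varphi\!\left(\frac{S_{13}}{\delta^2}\right)\right\}\quad\text{if }\delta\ne0,
\qquad f(S)=\beta\quad\text{if }\delta=0 .
\]
The function $f-h$ is smooth where $\delta\ne0$ and is bounded in absolute value by $|\delta|^{5/4}$, so $f$ is differentiable everywhere. Also $f=h$ whenever $S_{13}=0$, so $f(\hat\Sigma)$ is consistent throughout the model.

Take $\gamma_{12}=0$, let $\epsilon_1,\epsilon_2$ be standard normal, and let $\sqrt3\,\epsilon_3$ have the $t_3$ distribution. Write $\hat\beta,\hat\delta$ for the values of $\beta,\delta$ at $\hat\Sigma$. Both $\sqrt n\,\hat\beta$ and $\sqrt n\,\hat\Sigma_{13}$ converge to $\mathcal N(0,1)$. Since $\E\epsilon_3^2=1$ and $\Pr(\epsilon_3^2>x)\sim Cx^{-3/2}$, the stable limit theorem shows that $n^{1/3}\hat\delta$ converges to a stable law of index $3/2$, which has no atoms \citep[\S XVII.5]{feller1971}. Consequently $\hat\beta/|\hat\delta|^{5/4}\to0$ and $|\hat\Sigma_{13}|/\hat\delta^2\to\infty$ in probability. With probability tending to one, $f(\hat\Sigma)=\hat\beta/2$. Its asymptotic variance is $1/4$, while that of $\G$-regression is $1$.

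\end{document}
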